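# Optimal Estimates of Floquet Stability from a Few Seasonal Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Floquet multipliers have been proposed as early warnings for seasonal systems such as glaciers and forests, but it is not known how accurately short records can determine them. We consider a system with one slow mode whose mean, recovery rate, forcing strength and spatial pattern all follow unknown seasonal cycles. We show that its multiplier $e^{-\Lambda}$ can be read from the rate at which the vector of year-to-year anomalies changes direction. In the limit of dense sampling, the estimate is unaffected by changing sensor noise. Its distribution then depends only on $\Lambda$ and the number of years $N$, which gives exact confidence sets. For $N\ge4$ and large $N\Lambda$, its mean squared error is asymptotically $2\Lambda/(N-3)$, whereas the variance of period-lagged Dynamic Mode Decomposition grows exponentially with $\Lambda$. We prove that no estimator improves on this worst-case error, including the constant. No estimator reaches even this order of accuracy from three years of data.

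## Introduction

A system nearing a tipping point recovers ever more slowly from perturbations, and this critical slowing down underlies most early-warning indicators [1]. In a seasonal system, recovery is measured by a Floquet multiplier, the factor by which a perturbation shrinks in one year. The satellite records available for estimating it have many samples per year but few years, and they often merge sensors of different quality [2].

Smith et al. [3], building on eigenvalue tracking [4], estimated the multiplier by applying Dynamic Mode Decomposition (DMD) to snapshots one year apart. They supported the method with examples but gave no error bounds. Quinlan [5] has since proved that period-sampled DMD is exact for noise-free linear data, and reports that noise biases it. Smith et al. [6] introduced a regression estimator that models the seasonal mean, but it assumes small sensor noise and a recovery rate that is constant within each window. The classical theory of periodic autoregressions [7], periodic subspace identification [8] and diffusions with a periodic mean [9] lets the number of cycles grow. We know of no optimality result for a fixed number of years when the recovery rate is itself seasonal.

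Here we solve this problem for systems with one slow mode. We first give an estimator whose distribution is free of all seasonal unknowns. We then prove a matching lower bound for all estimators, which is our main result. Finally, we extend the estimator to noisy spatial fields. Proofs are in the Methods.

## Estimating Stability from Year-to-Year Anomalies

With time in years, let the fluctuations about the seasonal cycle obey

$$dz=-\lambda(t)z\,dt+\sigma(t)\,dW,\qquad \Lambda=\int_0^1\lambda(t)\,dt>0 .\tag{1}$$

The functions $\lambda$ and $\sigma$ are unknown, bounded, measurable and 1-periodic, and $\sigma$ is bounded away from zero. The rate $\lambda$ may be negative for part of the year. We take the solution whose law is periodic in time and write $v(t)$ for its variance. The Floquet multiplier is $\rho=e^{-\Lambda}$, and critical slowing down means that the exponent $\Lambda$ falls towards zero.

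Suppose first that $y=\mu+z$ is observed continuously for $N$ years. At each phase $t$, the mean $\mu(t+k)$ is an arbitrary polynomial of degree less than $q$ in the year $k$, with $q$ fixed. Thus $q=1$ allows any seasonal cycle, and $q=2$ adds a separate linear trend at every phase.

Let $\mathcal V\subset\mathbb R^N$ be the space of these polynomials, let $P$ be the projection onto $\mathcal V^\perp$, and put $m=N-q$. The anomaly vector

$$Z(t)=P\big(y(t),y(t+1),\dots,y(t+N-1)\big)^\top$$

does not depend on $\mu$. For $m\ge3$ we define

$$\Lambda^*=\frac{m-2}{2}\int_0^1\frac{\sigma(t)^2}{|Z(t)|^2}\,dt .\tag{2}$$

No knowledge of $\sigma$ is needed, because $\Lambda^*$ is $(m-2)/(2m-2)$ times the quadratic variation of the direction $Z/|Z|$ over one year. The more stable the system, the faster the pattern of high and low years is reshuffled.

### One Distribution for All Seasonal Cycles

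Let $\xi$ be the stationary Gaussian process with mean zero and covariance $e^{-|u-u'|}$.

**Theorem 1.** *Let $m\ge3$.*

*(a) For all $\mu,\lambda,\sigma$, the estimator $\Lambda^*$ has the law of*

$$(m-2)\int_0^\Lambda\frac{du}{|PX(u)|^2},\qquad X(u)=\big(\xi(u+k\Lambda)\big)_{k=0}^{N-1}.\tag{3}$$

*(b) Along any sequence with $N\Lambda\to\infty$, the ratio $(\Lambda^*-\Lambda)\big/\sqrt{2\Lambda/(m-2)}$ converges in law to $\mathcal N(0,1)$, and its second moment converges to 1.*

Part (a) gives exact inference. For each candidate $\Lambda_0$, choose an open interval that has probability at least $1-\alpha$ under (3). The candidates whose interval contains $\Lambda^*$ form a confidence set of level $1-\alpha$. This holds in finite records and arbitrarily close to the tipping point.

Part (b) covers both a few years of a quickly recovering system and many years of a nearly critical one.

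### How Many Years Are Needed?

Constant coefficients and a known mean would allow a variance of $2\Lambda/N$. For $q=1$, Theorem 1 gives $2\Lambda/(N-3)$ instead. This loss cannot be avoided.

Fix $\eta>0$. Consider the systems with $\sigma=1$, unknown $\mu$, and $H\le\lambda(t)\le(1+\eta)H$, observed continuously and without error. Let $\mathcal R$ be the smallest worst-case mean squared error for $\Lambda$ that any estimator achieves over this class.

**Theorem 2.** *(a) If $m\ge3$ and $NH\to\infty$, then*

$$(1-o(1))\,\frac{2H}{m-2}\ \le\ \mathcal R\ \le\ (1+\eta+o(1))\,\frac{2H}{m-2},$$

*and $\Lambda^*$ attains the upper bound.*

*(b) If $m\in\{1,2\}$ and $H\to\infty$, then $\mathcal R/H\to\infty$.*

Since $\eta$ is arbitrary, the constant is sharp. An unknown seasonal mean costs one year of data. An unknown seasonal recovery rate costs two more, however weak its modulation. For $q=1$, four years are therefore necessary and sufficient for an error of order $\sqrt\Lambda$. Discrete sampling and independent sensor noise cannot lower the bound.

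### Comparison with Existing Estimators

We compare with the scalar least-squares forms of the earlier methods, without delay embedding, and grant them a known mean.

**Proposition.** *Let $\mu=0$, let $\sigma$ be constant, and let $N\to\infty$.*

*(i) For constant $\lambda$, regression at a lag of one year over all phases [3] estimates $\Lambda$ with asymptotic variance $(e^{2\Lambda}-1-2\Lambda)/(N\Lambda)$. With one snapshot per year [5], the variance is $(e^{2\Lambda}-1)/N$.*

*(ii) For constant $\lambda$ and discrete samples with independent sensor noise of variance $V$, both estimates of $\rho$ converge to $\rho v/(v+V)$.*

*(iii) Under continuous sampling, regression of $dz$ on $z$ [6] gives the rate $\sigma^2/(2\int_0^1v)$ in the limit. This is strictly below $\Lambda$ unless $\lambda$ is constant.*

The first variance in (i) exceeds ours by the factor $(e^{2\Lambda}-1-2\Lambda)/(2\Lambda^2)$. The factor tends to 1 as $\Lambda\to0$, and is about 2.2, 22 and 440 at $\Lambda=1$, 3 and 5. The gain is thus greatest in the stable baseline against which a decline must be judged.

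By (ii), a better sensor can imitate a loss of stability. By (iii), so can a stronger seasonality of recovery. If $\lambda=0$ for a continuous half of the year, the limit in (iii) is at most 4, however large $\Lambda$ is.

## From Single Time Series to Noisy Spatial Fields

Now let $p$ locations be sampled at the same phases in every year:

$$y(t)=\mu(t)+c(t)z(t)+e(t)\in\mathbb R^p .$$

The spatial pattern $c$ is unknown, continuous, 1-periodic and nowhere zero. The term $e$ contains sensor noise and any other modes.

Divide time into blocks $I_j=[j/J,(j+1)/J)$, each containing at least one sample. Form the $N\times p$ matrix whose row $k$ is the mean of the samples in $k+I_j$, and multiply it on the left by $P$ to obtain $Y_j$. With Frobenius norms, set

$$R_{ij}=\frac{\|Y_i^\top Y_j\|}{\|Y_i\|\,\|Y_j\|},\qquad \hat\Lambda=\frac{m-2}{m-1}\sum_{j=0}^{J-1}\log\frac{R_{j,j+1}}{R_{j,j+2}} .\tag{4}$$

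This uses $N$ years plus two blocks. For $p=1$, $R_{ij}$ is the absolute correlation across years between two phases. No embedding dimension or truncation rank has to be chosen. Write $\bar e_{jk}$ for the mean of $e$ over the samples in $k+I_j$.

**Theorem 3.** *Let $m\ge3$.*

*(a) Fix $N$ and $\lambda,\sigma,c$. If $J\to\infty$ and $\sum_{j,k}\mathbb E|\bar e_{jk}|^2\to0$, then $\hat\Lambda\to\Lambda^*$ in probability, where $\Lambda^*$ is (2) computed from $z$. The leading right singular vector of $Y_j$ approaches $\pm c(j/J)/|c(j/J)|$ in probability, uniformly in $j$.*

*(b) Fix $J$ and the sampling phases, and assume $c(t)\cdot c(t')>0$ within each block. Let $e$ be centred, independent between sampling times and independent of $z$, with bounded fourth moments. Then $\hat\Lambda\to\Lambda$ in probability as $N\to\infty$, however the noise variances change.*

Part (a) requires no independence or stationarity of $e$. Suppose, for example, that there are $T\ge J$ equally spaced samples per year, and that each component of $e$ is centred with covariance at most $Ve^{-|t-t'|/t_f}$ in absolute value. Each block mean then has variance $O(J(1/T+t_f))$, so the condition holds when $J^2(1/T+t_f)\to0$. This covers changing sensors, spatially correlated errors and fast modes driven by the same forcing as $z$. The confidence sets above retain their level in this limit.

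## Discussion

Equation (4) can be applied in moving windows wherever period-lagged DMD is used to follow one slow mode. It accepts seasonal data, trends, changing sensor noise and spatial fields, and it comes with an error distribution and an optimality guarantee. Its asymptotic relative error for $q=1$ is $\sqrt{2/((N-3)\Lambda)}$. Even with perfect data, therefore, windows must lengthen as a system approaches its threshold.

Several ingredients are known. The integral in (2) is the clock of the skew-product decomposition of a diffusion [10], and the Itô calculation used below is standard for square-root diffusions [11]. Comparing two lags to cancel noise goes back at least to Zhou [12], and Theorem 3(b) follows the principle of covariance-based identification [8]. Deriving efficiency bounds by randomizing nuisance parameters is also established [13]. Our contributions are the estimator and its seasonality-free law, the sharp bound with its four-year threshold, and the convergence of (4) for a fixed number of years.

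The results have limits. We assume linear dynamics, white forcing and coefficients that repeat from year to year within a window. Several equally slow modes and oscillatory instabilities are not covered. The optimal constant is attained in the limit of dense sampling, and we give no bound for finite $J$ at fixed $N$. We report no simulations or applications to data.

## Methods

### Reduction to a Stationary Process

The variance satisfies $v'=-2\lambda v+\sigma^2$. Hence

$$u(t):=\int_0^t\frac{\sigma^2}{2v}=\int_0^t\lambda+\frac12\log\frac{v(t)}{v(0)},\qquad u(t+k)=u(t)+k\Lambda .$$

For $t\le t'$, the correlation of $z(t)$ and $z(t')$ is

$$e^{-\int_t^{t'}\lambda}\sqrt{v(t)/v(t')}=e^{-(u(t')-u(t))}.$$

We may thus write $z(t)=\sqrt{v(t)}\,\xi(u(t))$, so that $Z(t)=\sqrt{v(t)}\,PX(u(t))$. Substitution in (2) proves Theorem 1(a).

Write $Q(u)=|PX(u)|^2$. The coordinates of $X$ are dependent, because each year continues the previous one. We remove this dependence as follows.

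**Lemma.** *Fix $N$. On an interval of length at most $\Lambda-b$, the law of $X$ has a density $D$ relative to $N$ independent copies of $\xi$. As $b\to\infty$, $\|D-1\|_2\to0$ uniformly in $\Lambda$.*

*Proof.* By the Markov property, $D$ is a product of $N-1$ factors, one for each gap. Each factor is the ratio of a standard bivariate normal density with correlation at most $e^{-b}$ to the density with correlation zero. It tends to 1 in every $L^r$ with $r<\infty$, and Hölder's inequality concludes. ∎

For independent copies, $U=PX$ is a stationary $m$-dimensional process with $dU=-U\,du+\sqrt2\,dW$, and $Q\sim\chi^2_m$.

### Accuracy of the Estimator

We prove Theorem 1(b). By passing to subsequences, we may assume that $N$ is fixed or tends to infinity.

#### A fixed number of years

Here $\Lambda\to\infty$. Put $A_t=\int_0^t((m-2)/Q-1)\,du$, so that $\Lambda^*-\Lambda=A_\Lambda$. For independent copies, $U$ avoids the origin, and Itô's formula gives

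$$A_t=\tfrac12\log\frac{Q(t)}{Q(0)}-M_t,\qquad M_t=\sqrt2\int_0^t\frac{U\cdot dW}{Q},\qquad \langle M\rangle_t=\frac{2(t+A_t)}{m-2}.$$

Since $\mathbb E[1/Q]=1/(m-2)$ and $\log Q$ has all moments,

$$\|A_t\|_2=\sqrt{2t/(m-2)}+O(1).$$

It follows that $\langle M\rangle_t/t\to2/(m-2)$ in $L^2$. The martingale central limit theorem gives asymptotic normality, and the Burkholder–Davis–Gundy inequality gives $\|A_t\|_4=O(\sqrt t)$.

Now take $b=\sqrt\Lambda$. By the Lemma, the limit law of $A_{\Lambda-b}/\sqrt\Lambda$ is unchanged under the true law. The second moment of $A_{\Lambda-b}$ changes by at most $\|D-1\|_2\|A_{\Lambda-b}\|_4^2=o(\Lambda)$. By stationarity, the remainder $A_\Lambda-A_{\Lambda-b}$ has the law of $A_b$. Its second moment is at most $\|D\|_2\|A_b\|_4^2=O(b)$, which is negligible.

#### A growing number of years

The covariance matrix $(\rho^{|k-l|})$ of $X(u)$ has eigenvalues in $[1/g,g]$, where $g=(1+\rho)/(1-\rho)\le1+2/\Lambda$. Thus $\varepsilon=g/N\to0$.

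The variable $Q$ is a weighted sum of $m$ independent $\chi^2_1$ variables. The weights lie in $[1/g,g]$ and sum to $\mathbb EQ\in[N-qg,N]$. For $x=Q/N$, this gives $\|x-1\|_r=O(\sqrt\varepsilon)$ for every $r$. Concavity of the logarithm gives $\mathbb Ee^{-tQ}\le(1+2tg)^{-\mathbb EQ/(2g)}$. Integrating against $t^{r-1}$ shows that $\|1/x\|_r=O(1)$. We use

$$\Lambda^*=\frac{m-2}{N}\int_0^\Lambda\Big(2-x+\frac{(x-1)^2}{x}\Big)du,\qquad \int_0^\Lambda x\,du=\frac1N\int_0^{N\Lambda}\xi^2-\frac1N\int_0^\Lambda|(I-P)X|^2 .$$

The bias is $O(\Lambda\varepsilon)=O((\Lambda+2)/N)$, which is $o(\sqrt{\Lambda/N})$ when $\Lambda\le\sqrt N$. When $\Lambda>\sqrt N$, the bounds on the weights give a bias of at most $\Lambda(g-1)$, which is also $o(\sqrt{\Lambda/N})$.

The term $N^{-1}\int\xi^2$ is asymptotically normal with variance $(2+o(1))\Lambda/N$. For the other terms, note that the kernel $e^{-|u-u'|}$ has operator norm at most 2. The Gaussian Poincaré inequality therefore gives

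$$\operatorname{Var}\int_0^\Lambda\phi(X(u))\,du\le2\Lambda\,\mathbb E|\nabla\phi(X(0))|^2 .$$

For $\phi=|(I-P)X|^2/N$, the last expectation is at most $4q\varepsilon/N$. For $\phi=(x-1)^2/x$, it equals $4\,\mathbb E[x(1-x^{-2})^2]/N=O(\varepsilon/N)$. Both variances are $o(\Lambda/N)$, which completes the proof. ∎

### A Lower Bound for All Estimators

The upper bound in Theorem 2 follows from Theorem 1. For the lower bound, we again pass to subsequences.

If $N\to\infty$, restrict to $\mu=0$ and constant $\lambda$, for which the Fisher information is $N/(2\lambda)+1/(2\lambda^2)$. The van Trees inequality [14] bounds the risk below by the reciprocal of the average information plus the information of the prior. A squared-cosine prior on $[H,(1+\eta)H]$ gives

$$\mathcal R\ge\Big(\frac N{2H}+\frac1{2H^2}+\frac{4\pi^2}{\eta^2H^2}\Big)^{-1}=(1+o(1))\frac{2H}{m-2}.$$

From now on $N$ is fixed, $m\ge1$ and $H\to\infty$. Rescale time and amplitude so that a year has length $H$, $\sigma=\sqrt2$ and $1\le\lambda\le1+\eta$. Let $X_k(u)$ be the observation at phase $u$ of year $k$, and let $Q=|PX|^2$. Let $\mathsf P_0$ be the law with $\lambda=1$ and $\mu=0$.

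The idea is to insert brief episodes of faster recovery at random phases, repeated in every year. Their frequency and strength change $\Lambda$ but are hard to infer.

#### Step 1: Choosing the strengths

For $0<s\le s_0=\eta/12$, let $L_s(Q)=(1+2s)^{m/2}e^{-sQ}$. For a finitely supported signed measure $\nu$ on $(0,s_0]$, put

$$f_\nu=\int(L_s-1)\,d\nu,\qquad a(\nu)=\int\log(1+2s)\,d\nu .$$

With $w=2s/(1+2s)$, the generating function of the Laguerre polynomials $\ell_j$ of parameter $m/2-1$ gives $L_s=\sum_{j\ge0}w^j\ell_j(Q/2)$. For independent copies, the $\ell_j(Q/2)$ are orthogonal eigenfunctions of the generator of $U$. Their eigenvalues are $-2j$ and their squared norms are $n_j=(m/2)_j/j!$, where $(\cdot)_j$ is the rising factorial.

Put $\nu_j=\int w^j\,d\nu$. The long-run variance $\|\nu\|^2$ of $f_\nu(Q(u))$ and the functional $a$ are then

$$\|\nu\|^2=\sum_{j\ge1}\frac{n_j\nu_j^2}{j},\qquad a(\nu)=\sum_{j\ge1}\frac{\nu_j}{j}.$$

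Suppose $a$ is bounded in this norm. Its Riesz representer $(x_j)$ satisfies $\sum n_jx_jw^j/j=\sum w^j/j$ on an interval of $w$, which forces $x_j=1/n_j$. Whether or not $a$ is bounded, it follows that

$$\sup_\nu\frac{a(\nu)^2}{\|\nu\|^2}\ge\sum_{j\ge1}\frac1{jn_j}=\sum_{j\ge1}\int_0^1t^{j-1}(1-t)^{m/2-1}dt=\int_0^1(1-t)^{m/2-2}dt .\tag{5}$$

The last integral is $2/(m-2)$ for $m\ge3$ and infinite for $m\le2$. It now suffices to prove $\liminf\mathcal R/H\ge a(\nu)^2/\|\nu\|^2$ for each fixed $\nu\neq0$.

#### Step 2: The prior

Fix $K>0$. For $|\theta|\le K$, set $\nu_\theta=K|\nu|+\theta\nu\ge0$. Put $b=H^{1/8}$, and let $\Pi_\theta$ be the law of a Poisson process of points $(u_i,s_i)$, with $u_i\in[b,H-b]$ and intensity $H^{-1/2}du\,\nu_\theta(ds)$.

Attach a mark $\zeta_i\in\mathcal V$ to each point, and call the marked configuration $\omega$. Define a joint probability law of $(\omega,X)$ by

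$$\mathsf J_\theta\ \propto\ F_\omega(X)\,\mathsf P_0(dX)\,\prod_i\kappa(s_i)\,d\zeta_i\;d\Pi_\theta,\qquad F_\omega=\prod_ie^{-s_i|X(u_i)-\zeta_i|^2},$$

where $\kappa(s)=(1+2s)^{m/2}(s/\pi)^{q/2}$. Integrating out $\zeta_i$ leaves the factor $L_{s_i}(Q(u_i))$. The Poisson exponential formula then gives three facts.

- The marginal law $\mathsf M_\theta$ of $X$ is proportional to $e^{S(\nu_\theta)}\mathsf P_0$, where $S(\nu)=H^{-1/2}\int_b^{H-b}f_\nu(Q)\,du$.
- Given $X$, the points are Poisson with intensity $H^{-1/2}L_s(Q(u))\,du\,\nu_\theta(ds)$, whose density is $O(H^{-1/2})$ uniformly. The marks are Gaussian on $\mathcal V$, with mean $(I-P)X(u_i)$ and variance $1/(2s_i)$.
- Given $\omega$, the law of $X$ is the Gaussian law $\mathsf T_\omega\propto F_\omega\mathsf P_0$.

The generator of $U$ is self-adjoint with spectral gap 1. For independent copies, the central limit theorem for bounded additive functionals [15] therefore gives $S(\nu)\Rightarrow\mathcal N(0,\|\nu\|^2)$. By linearity, this holds jointly for finitely many $\nu$.

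For centred $\phi$ with $\|\phi\|_\infty\le1/2$, the spectral gap also bounds the spectrum of the generator plus $\phi$ above by $2\|\phi\|_\infty^2$. By the Feynman–Kac formula, each exponential moment of $S(\nu)$ thus stays bounded as $H\to\infty$. The Lemma transfers both conclusions to $\mathsf P_0$.

The normalizing constant of $\mathsf M_\theta$ consequently tends to $e^{\|\nu_\theta\|^2/2}$, and $\mathsf M_\theta$ is contiguous to $\mathsf P_0$. Under $\mathsf M_0$,

$$\log\frac{d\mathsf M_\theta}{d\mathsf M_0}=\theta\Delta-\frac{\theta^2}{2}\|\nu\|^2+o(1),\qquad \Delta=S(\nu)-K\langle|\nu|,\nu\rangle\Rightarrow\mathcal N(0,\|\nu\|^2),\tag{6}$$

where $\langle\cdot,\cdot\rangle$ is the inner product of the norm in Step 1.

#### Step 3: Each configuration is close to an admissible system

Let $G$ be the event that there are at most $H$ points, that all $|\zeta_i|\le H$, and that no interval of length $b$ contains three of the $u_i$. The expected number of such triples is $O(Hb^2H^{-3/2})\to0$. By contiguity, $\sup|X|\le H/2$ with probability tending to 1. Hence $\mathsf J_\theta(G)\to1$. Fix $\omega\in G$.

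For year $k$, define

$$h_k(u,x)=\mathbb E_0\Big[\prod_{u_i>u}e^{-s_i(X_k(u_i)-\zeta_{ik})^2}\,\Big|\,X_k(u)=x\Big].$$

As a function of $x$, this is proportional to $e^{-\beta(u)x^2+\gamma_k(u)x}$. Between points, the backward equation gives

$$\beta'=2\beta+4\beta^2,\qquad \gamma'=(1+4\beta)\gamma .$$

Both functions vanish after the last point. Going backwards through $u_i$, they jump by $s_i$ and $2s_i\zeta_i$, respectively. Thus $\gamma(u)\in\mathcal V$, and

$$0\le\beta(u)\le s_0\sum_{u_i>u}e^{-2(u_i-u)},\qquad |\gamma(u)|\le2s_0\sum_{u_i>u}|\zeta_i|e^{-(u_i-u)} .\tag{7}$$

The Doob transform by $h_k$ is the diffusion

$$dX_k=\big(-(1+4\beta)X_k+2\gamma_k\big)du+\sqrt2\,dW .$$

On $G$, (7) gives $\beta\le3s_0$ for large $H$. The rate $\lambda=1+4\beta$, repeated each year, therefore lies in $[1,1+\eta]$.

The means at the starts of successive years obey $M_{k+1}=\rho M_k+r_k$. Here $\rho\le e^{-H}$ and $r\in\mathcal V$, with $|r|=O(H^2e^{-b})$ because $\gamma$ vanishes on $(H-b,H]$. This recursion has a unique polynomial solution, of degree less than $q$ and size $O(|r|)$. The resulting mean is such a polynomial at every phase. The periodic variance satisfies $0\le1-v(0)\le e^{-2b}$, because $\lambda\ge1$ everywhere and $\lambda=1$ on $(H-b,H]$.

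Starting the diffusion from $\mathcal N(M_0,v(0))$ thus defines a system in our class. Call its law $\mathsf P_\omega$. Its density relative to $\mathsf P_0$ is $F_\omega/\prod_kh_k(0,X_k(0))$ times the ratio of the initial densities. Hence $\mathsf P_\omega\propto e^\psi\mathsf T_\omega$, where

$$|\psi|\le CH^2e^{-b}(1+|X(0)|^2).$$

Under $\mathsf T_\omega$, the Gaussian vector $X(0)$ has variances at most 1 and mean $O(H^2)$. It follows that the total variation distance between $\mathsf P_\omega$ and $\mathsf T_\omega$ tends to zero, uniformly on $G$.

#### Step 4: The Floquet exponent

The exponent of this system is $\Lambda_\omega=H+4\int_0^H\beta$. Between points, $(\log(1+2\beta))'=4\beta$. Integrating and collecting the jumps gives

$$\Lambda_\omega-H=\sum_i\log\frac{1+2\beta(u_i+)+2s_i}{1+2\beta(u_i+)}-\log(1+2\beta(0)).$$

Each summand differs from $\log(1+2s_i)$ by at most $2\beta(u_i+)$. By (7) and the conditional intensity in Step 2, $\sum_i\beta(u_i+)$ and $\beta(0)$ have bounded expectations.

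Given $X$, the sum $\sum_i\log(1+2s_i)$ has variance $O(\sqrt H)$ and mean

$$\frac{H-2b}{\sqrt H}\,a(\nu_\theta)+S\big(\log(1+2s)\,\nu_\theta\big).$$

The last term is bounded in probability, by contiguity. Under $\mathsf J_\theta$, therefore,

$$\frac{\Lambda_\omega-H}{\sqrt H}\to Ka(|\nu|)+\theta a(\nu)\quad\text{in probability}.\tag{8}$$

#### Step 5: Conclusion

Let $\tilde\Lambda$ be any estimator, and let $\ell(x)=\min(x^2,C)$. The worst-case risk dominates the average over $\omega\in G$. Step 3 and (8) thus give, for each $\theta$,

$$\sup\frac{\mathbb E(\tilde\Lambda-\Lambda)^2}{H}\ \ge\ \mathbb E_{\mathsf M_\theta}\,\ell\Big(\frac{\tilde\Lambda-H}{\sqrt H}-Ka(|\nu|)-\theta a(\nu)\Big)-o(1).$$

We apply the Hájek–Le Cam theorem [16, Chapters 8–9]. Under (6), the lower limit of the maximal risk over a finite set of $\theta$ is at least the minimax risk over that set given one observation from $\mathcal N(\theta,\|\nu\|^{-2})$. The supremum of the latter over finite sets is the mean of $\ell$ under $\mathcal N(0,a(\nu)^2/\|\nu\|^2)$.

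Every finite set is allowed for some $K$. Letting $C\to\infty$ gives $\liminf\mathcal R/H\ge a(\nu)^2/\|\nu\|^2$. Together with (5), this proves Theorem 2. ∎

### Sampled and Noisy Fields

#### Dense sampling

We prove Theorem 3(a). On a phase interval of length $3/4$, the $N$ yearly pieces of $z$ are separated by gaps. By the Markov property and Girsanov's theorem, their law is equivalent to a reference law of independent Gaussian starting values plus independent integrals $\int\sigma\,dW$. Equivalent laws preserve convergence and boundedness in probability. We may therefore split sums into two halves and use the reference law for statements about $Z$ alone. In particular, $Z$ is continuous and avoids zero.

Let $o_j$ be the oscillation of $Z$ over $I_j\cup I_{j+1}\cup I_{j+2}$. Doob's inequality gives $\sum o_j^2=O_P(1)$, and continuity gives $\max o_j\to0$. With bars denoting block means, uniform continuity of $c$ and the assumption on $e$ give

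$$Y_j=\bar Z_j\bar c_j^\top+E_j,\qquad \sum_j\|E_j\|^2=o_P(1).$$

The norms $|\bar Z_j||\bar c_j|$ are bounded away from zero in probability, uniformly in $j$. This proves the claim about singular vectors.

Put $G_j=Y_jY_j^\top/\|Y_j\|^2$. Then $R_{ij}^2=\operatorname{tr}G_iG_j$, so

$$1-R_{ij}^2=\tfrac12\|G_i-G_j\|^2+\tfrac12(1-\operatorname{tr}G_i^2)+\tfrac12(1-\operatorname{tr}G_j^2).$$

Since $Y_j$ is within $\|E_j\|$ of a rank-one matrix,

$$1-\operatorname{tr}G_j^2=O(\|E_j\|^2),\qquad G_j=\bar Z_j\bar Z_j^\top/|\bar Z_j|^2+O(\|E_j\|).$$

Let $\phi_j(x)=|x^\perp|^2/|Z(j/J)|^2$, where $x^\perp$ is the component of $x$ orthogonal to $Z(j/J)$. Taylor expansion and the Cauchy–Schwarz inequality yield

$$\sum_j\log\frac{R_{j,j+1}}{R_{j,j+2}}=\frac12\sum_j\big[\phi_j(\bar Z_{j+2}-\bar Z_j)-\phi_j(\bar Z_{j+1}-\bar Z_j)\big]+o_P(1).$$

Write $\bar Z_j=Z(j/J)+\int_{I_j}w_j\,dZ$, where $w_j(t)$ is the fraction of the block's samples taken after $t$. Put $d_j=\int_{I_j}\sigma^2$ and $a_j=\int_{I_j}w_j^2\sigma^2$. Under the reference law, the $j$th bracket has conditional mean

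$$(m-1)\,\frac{d_{j+1}+a_{j+2}-a_{j+1}}{|Z(j/J)|^2}$$

given the path up to $j/J$.

After localizing $|Z|$ away from zero, the centred brackets have variance $O(J^{-2})$ and are uncorrelated at distances of three or more. Their sum thus tends to zero. The terms $a_{j+2}-a_{j+1}$ contribute $o_P(1)$ by summation by parts, since $a_j=O(1/J)$ and $|Z|^{-2}$ is continuous. The remaining sum, with its factor $1/2$, tends to $\frac{m-1}{2}\int_0^1\sigma^2/|Z|^2$. Multiplying by $(m-2)/(m-1)$ gives $\Lambda^*$. ∎

#### Many years

We prove Theorem 3(b). Put $B(t)=\int_0^t\lambda$. For $t\le t'$, the covariance of $z$ is $v(t)e^{B(t)}e^{-B(t')}$. Let $\alpha_j$ and $\beta_j$ be the block means of $cve^{B}$ and $ce^{-B}$. They are nonzero by the assumption on $c$.

Noise terms in different blocks are independent and centred, and the projection $P$ changes each inner product by $O_P(1)$. The law of large numbers therefore gives

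$$Y_i^\top Y_j/N\to\alpha_i\beta_j^\top\qquad(i<j).$$

The sum in (4) telescopes to

$$\log\frac{|\beta_1|}{|\beta_{J+1}|}+\log\frac{\|Y_{J+1}\|}{\|Y_1\|}+o_P(1).$$

The first term equals $\Lambda$, because $\beta_{J+1}=\rho\beta_1$. Before projection, the matrices for blocks $1$ and $J+1$ share all but one row. Hence $\|Y_{J+1}\|^2-\|Y_1\|^2=O_P(1)$, while both squared norms are of order $N$. The second term thus tends to zero. ∎

### Limits of the Existing Estimators

For part (i) of the Proposition, normalize $v=1$ and put $\epsilon(t)=z(t+1)-\rho z(t)$. Then $\hat\rho-\rho=\int z\epsilon\big/\int z^2$. The stationary process $z\epsilon$ is centred, geometrically mixing and has all moments. By Wick's formula, its autocovariance is $e^{-2\Lambda|h|}-\rho^2$ for $|h|\le1$ and zero otherwise.

The asymptotic variance of $\sqrt N\hat\rho$ is therefore $(1-\rho^2)/\Lambda-2\rho^2$. With yearly snapshots, it is $1-\rho^2$. Dividing by $\rho^2$ gives the variances of $-\sqrt N\log\hat\rho$.

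Part (ii) holds because the noise adds $V$ to the variance and nothing to the lagged covariance.

For part (iii), the regression estimate $-\int z\,dz/\int z^2$ tends to $\int_0^1\lambda v\big/\int_0^1v$. Integrating the variance equation over a year gives $\int_0^1\lambda v=\sigma^2/2$. Since $\Lambda=\int_0^1\sigma^2/(2v)$, Jensen's inequality gives the claim, with equality only if $v$, and hence $\lambda$, is constant. If $\lambda=0$ for half a year, then $v'=\sigma^2$ there. This gives $\int_0^1v\ge\sigma^2/8$ and the bound 4. ∎
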